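\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz-cd}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Man}{\mathsf{Man}_{\mathcal{C}}}
\newcommand{\triv}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Vector bundles and differential bundles in categories of\\ infinite-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differential bundles play the role of vector bundles in a tangent category, although their axioms do not mention local triviality.
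MacAdam proved that the two notions agree for finite-dimensional manifolds.
We extend this theorem to manifolds modelled on locally convex spaces and determine where it fails.
It holds over every Banach manifold, with arbitrary fibres, and for Fr\'echet bundles over certain non-normable nuclear spaces.
It fails over loop spaces and diffeomorphism groups, where the rank of a differential bundle can jump from zero to one.
For any class of Fr\'echet spaces closed under finite products and closed subspaces, it holds if and only if every space in the class is a Banach space.
\end{abstract}

\tableofcontents

\section{Introduction}

The linear structure of a vector bundle $q:E\to M$ can be recovered from its vertical lift $\lambda:E\to TE$, which sends $e$ to the velocity at $t=0$ of the curve $te$.
Cockett and Cruttwell \cite{CC18} used the properties of this map to define \emph{differential bundles} in any tangent category \cite{Ros,CC14}.
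Their axioms consist of equations and pullbacks.
Local triviality is not among them, so in each category of manifolds one has to decide whether it follows.

MacAdam \cite[Theorem 4.2.7]{Mac} showed that it does for finite-dimensional manifolds.
He exhibits a differential bundle as the image of an idempotent on a vector bundle, and uses the trace to see that this idempotent has locally constant rank.
Ching \cite{Ching} later derived the same theorem from a general description of differential bundles as vertical bundles, and Cruttwell and Lanfranchi \cite{CLan} developed the consequences of MacAdam's retraction for display maps.
For schemes, Cruttwell and Lemay \cite{CLem} found that differential bundles correspond to arbitrary quasi-coherent modules.
Infinite-dimensional manifolds appear among the basic examples of tangent categories in \cite{CC18}, but to our knowledge the question has not been settled for them.

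We work in the tangent category $\Man$ of manifolds modelled on a \emph{model class} $\cC$ of locally convex spaces (Definition~\ref{def:model}).
For instance, $\cC$ may consist of the finite-dimensional, the Banach, the Fr\'echet, or all locally convex spaces.
An \emph{unstable power series space} is a space
\[
 K=\Big\{u\in\R^{\N} : \sum_n e^{k\alpha_n}|u_n|<\infty \text{ for all } k\Big\},
 \qquad 1\le\alpha_1\le\alpha_2\le\cdots,\quad \alpha_{n+1}/\alpha_n\to\infty .
\]
It is a nuclear Fr\'echet space, and it is not normable.
In Section~\ref{sub:cancellation} we prove:

\begin{restatable*}{theorem}{equivalenceTheorem}\label{thm:equivalence}
Let $\cC$ be a model class and let $M$ be a manifold in $\Man$. Suppose that either
\begin{enumerate}[(i)]
\item $M$ is modelled on Banach spaces, or
\item $\cC$ consists of Fr\'echet spaces, and $M$ is modelled on complemented subspaces of finite products of Banach spaces and unstable power series spaces.
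\end{enumerate}
Then every pre-differential bundle over $M$ whose Rosick\'y square \eqref{eq:ros} is a pullback is a vector bundle.
The category of differential bundles over such manifolds is isomorphic to the category of vector bundles over them, both for linear morphisms and for bundle morphisms.
\end{restatable*}

MacAdam's theorem is the case where $\cC$ consists of the finite-dimensional spaces.
In (i) the fibres need not be normable, or even complete.
A hypothesis on the base, however, is needed even for bundles of rank at most one.

\begin{restatable*}{theorem}{jumpTheorem}\label{thm:jump}
Suppose that $B\in\cC$ has a complemented subspace isomorphic to a shift space (Definition~\ref{def:shift}), such as $\R^\N$ or the space $s$ of rapidly decreasing sequences.
Let $M$ be a manifold modelled on $B$ and let $f:M\to\R$ be any smooth function.
Then there is a differential bundle over $M$ in $\Man$ whose fibres have dimension one where $f>0$ and dimension zero where $f\le 0$.
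\end{restatable*}

This applies to loop spaces and diffeomorphism groups, and it also gives a counterexample among convenient manifolds.
We show that every non-normable Fr\'echet space contains a shift space, and deduce in Section~\ref{sub:normability} that the equivalence between differential bundles and vector bundles characterises Banach spaces.

\begin{restatable*}{theorem}{sharpTheorem}\label{thm:sharp}
Let $\cC$ be a model class of Fr\'echet spaces that is closed under closed subspaces, or under Hausdorff quotients.
The following are equivalent:
\begin{enumerate}[(a)]
\item every differential bundle in $\Man$ is a vector bundle;
\item every differential bundle in $\Man$ with fibres of dimension at most one is a vector bundle;
\item $\Man$ has a proper retractive display system;
\item every member of $\cC$ is isomorphic to a Banach space.
\end{enumerate}
\end{restatable*}

By Theorem~\ref{thm:equivalence}(ii), the closure hypothesis cannot be omitted.

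The proofs start from MacAdam's retraction, which shows that $E\oplus TM$ is locally trivial for every differential bundle $E$ over $M$.
The problem is then to cancel the summand $TM$.
We prove that, for an arbitrary model class, this cancellation property is equivalent to MacAdam's theorem (Theorem~\ref{thm:criterion}).
We do not classify the individual spaces that can be cancelled.
We also show that, over any base, a differential bundle with Banach fibres is a vector bundle exactly when it can be pulled back along curves (Theorem~\ref{thm:curves}).

Several ingredients come from elsewhere.
The cancellation of Banach spaces is a linear form of Gl\"ockner's criterion for submersions onto Banach manifolds \cite[Theorem A]{GloSub}, which offers another route to case (i) above.
Smooth families of projections with jumping rank are central to the polyfold theory of Hofer, Wysocki and Zehnder \cite{HWZ}, from which we borrow the word \emph{splicing}.
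There they serve as local models for spaces that are not manifolds, whereas we need the total space and all its fibre powers to be manifolds.
The estimate in Lemma~\ref{lem:offdiag} is a version with parameters of the known fact that operators on unstable power series spaces are diagonal up to compact perturbations; see \cite{DV} for the operator theory of such spaces.

\subsection{Tangent categories of manifolds}

In this section we fix the categories in which we work.
Locally convex spaces are real and Hausdorff, and $\N=\{1,2,\dots\}$.
A map is \emph{smooth} if it is continuous and its iterated directional derivatives exist and are jointly continuous; see \cite{GN}.
A map from an open subset of a Fr\'echet space to a Fr\'echet space is smooth if and only if it takes smooth curves to smooth curves \cite{KM}.
We compose maps from right to left.

\begin{definition}\label{def:model}
A \emph{model class} is a class $\cC$ of locally convex spaces that contains $\R$ and is closed under isomorphisms, finite products and complemented subspaces.
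The objects of $\Man$ are the Hausdorff manifolds each of whose components is modelled on a member of $\cC$, and its morphisms are the smooth maps.
\end{definition}

With the usual tangent functor $T$, the category $\Man$ is a tangent category with negatives.
The axioms are checked in charts exactly as in finite dimensions.
The projection, zero and vertical lift are
\[
 p(x,v)=x,\qquad 0(x)=(x,0),\qquad \ell(x,v)=(x,0,0,v).
\]
A \emph{$T$-limit} is a limit preserved by all powers of $T$.
A retract of a limit cone is a limit cone, and functors preserve retracts, so a retract of a $T$-limit is a $T$-limit.

Following \cite[Definition 1.2.1]{Mac}, a \emph{proper retractive display system} is a class of maps that contains every $p_M$, whose members have $T$-pullbacks along all maps, and that is closed under these pullbacks, under $T$, and under retracts in the arrow category.

Unless we say otherwise, all manifolds and limits are taken in $\Man$ for a fixed model class $\cC$.

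\subsection{Differential bundles}

We use the following description of differential bundles.
By \cite[Corollary 2.2.5]{Mac} it agrees with the original one in any tangent category with negatives, the addition being determined by the other data.

\begin{definition}
A \emph{pre-differential bundle} consists of maps $q:E\to M$, $\xi:M\to E$ and $\lambda:E\to TE$ with
\[
 q\xi=1,\qquad p\lambda=\xi q,\qquad \lambda\xi=0\xi,\qquad T(\lambda)\lambda=\ell\lambda .
\]
It is a \emph{differential bundle} if the finite pullback powers of $q$ exist and are $T$-limits, and its \emph{Rosick\'y square}
\begin{equation}\label{eq:ros}
\begin{tikzcd}
 E \rar{\lambda} \dar[swap]{q} & TE \dar{(T(q),p)}\\
 M \rar{(0,\xi)} & TM\times E
\end{tikzcd}
\end{equation}
is a $T$-pullback.
A \emph{bundle morphism} is a pair $(g,g_0)$ with $q'g=g_0q$. It is \emph{linear} if $\lambda'g=T(g)\lambda$.
\end{definition}

A \emph{vector bundle} is a smooth map $\pi:W\to M$, with vector space structures on its fibres, that is locally isomorphic to a projection $U\times F\to U$ by fibrewise linear diffeomorphisms.
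Here $F\in\cC$ may depend on the component of $M$.
In a trivialisation the zero section and lift are $\xi_W(x)=(x,0)$ and $\lambda_W(x,v)=(x,0,0,v)$.
The same coordinates show that $\pi$ has $T$-pullbacks along all maps and that its Rosick\'y square is a $T$-pullback.
So every vector bundle gives a differential bundle.
We say that a pre-differential bundle \emph{is a vector bundle} if it arises in this way.

\begin{lemma}\label{lem:linear}
A bundle morphism $(g,g_0)$ between vector bundles preserves the lifts if and only if it is fibrewise linear.
In particular, the lift determines the vector bundle structure.
\end{lemma}
\begin{proof}
If $g$ is fibrewise linear, differentiate $g(tw)=tg(w)$ at $t=0$.
Conversely, each lift restricts to an injective linear map from a fibre to the tangent space at the zero of that fibre.
Since $T(g)$ is linear on tangent spaces, $\lambda'g=T(g)\lambda$ forces $g$ to be linear on fibres.
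For the last claim take $g$ to be the identity.
\end{proof}

\section{Differential bundles and splicings}

In this section we reduce the comparison of differential bundles with vector bundles to a linear problem.
Section~\ref{sub:complements} shows that a differential bundle is a complement of the tangent bundle of its base in a vector bundle.
Section~\ref{sub:constructing} constructs differential bundles from such complements.

\subsection{Differential bundles as complements}\label{sub:complements}

\begin{definition}
A \emph{splicing} over $M$ is a pair $L=(W,P)$, where $\pi:W\to M$ is a vector bundle and $P$ is an idempotent vector bundle endomorphism of $W$ over $M$.
Its \emph{fibres} are the spaces $L_x=P(W_x)$.
A morphism $(W,P)\to(W',P')$ is a vector bundle map $g$ over $M$ with $g=P'gP$.
A \emph{realisation} of $L$ is a manifold $E$ with smooth maps $j:E\to W$ and $r:W\to E$ such that $rj=1$ and $jr=P$.
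\end{definition}

The identity morphism of $(W,P)$ is $P$.
Direct sums and pullbacks of splicings are formed from those of vector bundles.
We identify a vector bundle $W$ with $(W,1)$ and write $\triv F$ for the trivial bundle with fibre $F$.
A splicing is \emph{trivial} if it is isomorphic to some $\triv F$, and \emph{locally trivial} if it is trivial near each point.
A realisation is a splitting of an idempotent, so it is unique up to a unique compatible diffeomorphism.
If $g:L\to L'$ is an isomorphism and $(E,j,r)$ realises $L$, then $(E,gj,rg^{-1})$ realises $L'$.

\begin{proposition}\label{prop:realisation}
Let $(E,j,r)$ realise $L=(W,P)$, and put $q=\pi j$, $\xi=r\xi_W$ and $\lambda=T(r)\lambda_Wj$.
\begin{enumerate}[(a)]
\item $(q,\xi,\lambda)$ is a pre-differential bundle whose Rosick\'y square is a $T$-pullback.
\item If every $L^{\oplus n}$ has a realisation, then $(q,\xi,\lambda)$ is a differential bundle.
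\item $(q,\xi,\lambda)$ is a vector bundle if and only if $L$ is locally trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The map $P$ commutes with the projection, zero section and lift of $W$, and so $j$ and $r$ intertwine these with $q$, $\xi$ and $\lambda$.
For the lifts,
\[
 T(j)\lambda=T(P)\lambda_Wj=\lambda_WPj=\lambda_Wj,\qquad
 \lambda r=T(r)\lambda_WP=T(rP)\lambda_W=T(r)\lambda_W .
\]
The equations for $E$ now follow from those for $W$ by composing with the monomorphisms $j$, $T(j)$ and $T^2(j)$.
The Rosick\'y square of $E$ is a retract of that of $W$, so it is a $T$-pullback.

(b) Let $(E_n,j_n,r_n)$ realise $L^{\oplus n}$.
The cone $(r\,\mathrm{pr}_i\,j_n:E_n\to E)_i$ over $M$ is a retract of the $T$-limit cone $(\mathrm{pr}_i:W^{\oplus n}\to W)_i$.
Hence it exhibits $E_n$ as a $T$-pullback power of $q$.

(c) Give the fibres of $q$ the linear structures of the spaces $L_x$.
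If $L|_U\cong\triv F$, then $q^{-1}(U)$ and $U\times F$ both realise $L|_U$, and the resulting diffeomorphism between them is fibrewise linear.
So if $L$ is locally trivial, then $E$ is a vector bundle and $j$ is fibrewise linear.
Its lift $\lambda_E$ satisfies $T(j)\lambda_E=\lambda_Wj$, which gives $\lambda_E=\lambda$.
Conversely, if $(q,\xi,\lambda)$ is a vector bundle, then $j$ and $r$ are fibrewise linear by Lemma~\ref{lem:linear}, and they give $L\cong(E,1)$.
\end{proof}

The next result is MacAdam's retraction \cite[Section 3.1]{Mac}, with the complementary summand recorded.
We include a proof because we assume only one pullback.

\begin{proposition}\label{prop:complement}
Let $(q:E\to M,\xi,\lambda)$ be a pre-differential bundle whose Rosick\'y square is a pullback.
Then it arises as in Proposition~\ref{prop:realisation} from a splicing $L=(\xi^*TE,P)$, and
\[
 L\oplus TM\cong \xi^*TE .
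\]
\end{proposition}
\begin{proof}
Let $W=\xi^*TE$, with projections $\pi:W\to M$ and $\iota:W\to TE$.
This is a $T$-pullback and $\pi=qp\iota$, so $\iota$ and $T(\iota)$ are monomorphisms.
The maps $T(\xi)$ and $T(q)$ induce vector bundle maps $S:TM\to W$ and $A:W\to TM$ with $AS=1$.
Put $P=1-SA$. Then $(P,A):W\to L\oplus TM$ is an isomorphism of splicings.

Since $p\lambda=\xi q$, there is a map $j=(q,\lambda):E\to W$.
It is a monomorphism because \eqref{eq:ros} is a pullback, and $Pj=j$ because $T(q)\lambda=0q$.
Since $AP=0$, the pair $(\pi,\iota P)$ is a cone for \eqref{eq:ros}.
It induces $r:W\to E$ with $jr=P$.
Then $jrj=j$, so $rj=1$.

We have $q=\pi j$, and $\lambda\xi=0\xi$ gives $j\xi=\xi_W$. Finally
\[
 T(\iota)T(j)\lambda=T(\lambda)\lambda=\ell\lambda=\ell\iota j=T(\iota)\lambda_Wj ,
\]
so $T(j)\lambda=\lambda_Wj$ and $\lambda=T(r)\lambda_Wj$.
\end{proof}

In particular the fibres of a differential bundle are locally convex spaces, namely the spaces $L_x$.

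\subsection{Constructing differential bundles}\label{sub:constructing}

\begin{definition}
A space $B\in\cC$ is \emph{cancellable} in $\Man$ if every splicing $L$ in $\Man$ for which $L\oplus\triv B$ is locally trivial is itself locally trivial.
\end{definition}

A finite product of cancellable spaces is cancellable, as we may cancel one factor at a time.
A complemented subspace of a cancellable space is cancellable, as we may first add its complement.
We will also use the following observation.
If $L\oplus\triv B$ is trivial and $x$ is a point of the base, then $L\oplus\triv B\cong\triv{L_x}\oplus\triv B$.
Applying this isomorphism $n$ times gives
\begin{equation}\label{eq:powers}
 L^{\oplus n}\oplus\triv B\cong\triv{L_x^n\times B}.
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $\cC$ be any model class.
\begin{enumerate}[(a)]
\item If $M$ is modelled on cancellable spaces, then every pre-differential bundle over $M$ whose Rosick\'y square is a pullback is a vector bundle.
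\item Every differential bundle in $\Man$ is a vector bundle if and only if every member of $\cC$ is cancellable in $\Man$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Propositions~\ref{prop:complement} and~\ref{prop:realisation}(c), and it gives one direction of (b).

For the other direction, let $L=(W,P)$ be a splicing over $N$ with $L\oplus\triv B$ locally trivial.
The conclusion is local, so we may assume that $L\oplus\triv B$ is trivial.
Let $f:N\times B\to N$ be the projection.
The splicings $(f^*L)^{\oplus n}$ over $N\times B$ and $L^{\oplus n}\oplus\triv B$ over $N$ have the same idempotent, namely $P^{\oplus n}\times1$ on the manifold $W^{\oplus n}\times B$.
This idempotent splits by \eqref{eq:powers}.
Thus $f^*L$ is realised by a differential bundle, which is a vector bundle by hypothesis.
So $f^*L$ is locally trivial, and so is its restriction $L$ to $N\times\{0\}$.
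\end{proof}

To construct bundles over manifolds that are not products, we need to replace the projection $f$ by an arbitrary map.
We use the following implicit function theorem \cite[Theorem 2.3]{GloImp}.
Let $G$ be locally convex, let $X$ be a Banach space, and let $h$ be a smooth $X$-valued map defined near $(y_0,t_0)\in G\times X$, with $h(y_0,t_0)=0$ and $\partial_th(y_0,t_0)$ invertible.
Then, in some open neighbourhood $G_0\times X_0$ of $(y_0,t_0)$, the zero set of $h$ is the graph of a smooth map $\tau:G_0\to X_0$.

\begin{proposition}\label{prop:pullback}
Let $L$ be a splicing over a Banach manifold $N$ such that $L\oplus\triv B$ is locally trivial.
If $M$ is modelled on $B$ and $f:M\to N$ is any smooth map, then $f^*L$ is realised by a differential bundle.
\end{proposition}
\begin{proof}
By \eqref{eq:powers}, each $L^{\oplus n}$ satisfies the same hypothesis as $L=(W,P)$.
So by Proposition~\ref{prop:realisation}(b) it is enough to realise $f^*L$.
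Let $E\subseteq f^*W$ be the image of the idempotent, with the subspace topology.
We construct a chart around a given point of $E$.

Working locally, we may assume that $M$ is open in $B$, that $N$ is open in a Banach space, that $W=\triv F$, and that $\triv B\oplus L\cong\triv G$.
Then
\[
 E=\{(x,v)\in M\times F: P(f(x))v=v\},
\]
and we may take the given point to be $(0,v_0)$.
Write the trivialisation as $\Theta(t):B\times F\to G$ and its inverse as $(a(t),b(t)):G\to B\times F$. Thus
\[
 \Theta\circ(a,b)=1,\qquad (a,b)\circ\Theta=1\times P,\qquad Pb=b,\qquad \Theta\circ(1\times P)=\Theta .
\]
The map $h(y,t)=t-f(a(t)y)$ is defined near $(0,f(0))$ and satisfies $h(0,t)=t-f(0)$.
Let $\tau:G_0\to X_0$ be its implicit function, and define smooth maps
\begin{align*}
 \varphi&:M\times F\to G, & \varphi(x,v)&=\Theta(f(x))(x,v-v_0),\\
 \psi&:G_0\to M\times F, & \psi(y)&=\big(a(t)y,\ b(t)y+P(t)v_0\big)\quad\text{with } t=\tau(y).
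\end{align*}
The set $E_0=\{(x,v)\in E: f(x)\in X_0,\ \varphi(x,v)\in G_0\}$ is an open neighbourhood of $(0,v_0)$ in $E$.

If $y\in G_0$ and $t=\tau(y)$, then $f(a(t)y)=t$. It follows that $\psi(y)\in E$ and $\varphi\psi(y)=y$, so $\psi(y)\in E_0$.
Conversely, let $(x,v)\in E_0$, and put $t=f(x)$ and $y=\varphi(x,v)$.
Then $a(t)y=x$ and $b(t)y=v-P(t)v_0$.
Hence $h(y,t)=0$, so $t=\tau(y)$ and $\psi(y)=(x,v)$.

Thus $\varphi$ restricts to a homeomorphism $E_0\to G_0$ with inverse $\psi$.
Both $\varphi$ and $\psi$ are smooth as maps from and to the ambient manifold $f^*W$.
Therefore any two such charts are compatible, and the inclusion $E\to f^*W$ and the retraction $f^*W\to E$ are smooth.
Since $G\in\cC$, this is a realisation in $\Man$.
\end{proof}

\section{Differential bundles that are vector bundles}

In this section we prove the positive results.
Section~\ref{sub:families} reduces cancellation to inverting a family of operators, and Section~\ref{sub:cancellation} carries this out for the spaces in Theorem~\ref{thm:equivalence}.
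Section~\ref{sub:fibres} treats Banach fibres over an arbitrary base.

\subsection{Smooth families of operators}\label{sub:families}

Let $U$ be open in a locally convex space $X$.
A \emph{smooth family} $Z:V\to V'$ over $U$ consists of linear maps $Z(x):V\to V'$ such that $(x,v)\mapsto Z(x)v$ is smooth.
It is \emph{invertible} if the maps $Z(x)^{-1}$ exist and form a smooth family.

\begin{lemma}\label{lem:lipschitz}
Let $Z:V\to V'$ be a smooth family, let $x_0\in U$, and let $\nu$ be a continuous seminorm on $V'$.
There are continuous seminorms $\nu'$ on $V$ and $|\cdot|$ on $X$ such that, for all $x,y$ near $x_0$ and all $v\in V$,
\[
 \nu(Z(x)v)\le\nu'(v),\qquad \nu(Z(x)v-Z(y)v)\le|x-y|\,\nu'(v).
\]
\end{lemma}
\begin{proof}
The maps $Z(x)v$ and $d_xZ(h)v$ are continuous and vanish at $(x_0,0)$ and $(x_0,0,0)$ respectively.
By homogeneity in $v$ and $h$, we obtain $\nu(Z(x)v)\le\nu'(v)$ and $\nu(d_xZ(h)v)\le|h|\nu'(v)$ for $x$ in a convex neighbourhood of $x_0$.
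Now apply the mean value inequality.
\end{proof}

In particular, a smooth family is equicontinuous over each compact set.

\begin{definition}
A smooth family $Z:V\to V'$ is \emph{regularising} at $x_0$ if there are a neighbourhood $U_0$ of $x_0$ and a single continuous seminorm $\|\cdot\|$ on $V$ with the following property.
For each continuous seminorm $\nu$ on $V'$, every point of $U_0$ has a neighbourhood on which $\nu(Z(x)v)\le C\|v\|$ for some constant $C$.
\end{definition}

Regularising families are closed under sums.
By Lemma~\ref{lem:lipschitz}, they are also closed under composition with smooth families on either side, and every smooth family defined on a Banach space $V$ is regularising.

\begin{lemma}\label{lem:neumann}
Let $V$ be complete, and let $Z:V\to V$ be regularising at $x_0$ with $Z(x_0)=0$.
Then $1+Z$ is invertible near $x_0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:lipschitz} gives $\|Z(x)v\|\le|x-x_0|\nu'(v)$ near $x_0$.
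We also have $\nu'(Z(x)v)+\|Z(x)v\|\le C\|v\|$ near $x_0$.
So on a smaller neighbourhood $\|Z(x)^2v\|\le\frac12\|v\|$, and hence $\|Z(x)^iv\|\le C'2^{-i/2}\|v\|$ for all $i$.
For any continuous seminorm $\nu$ we have $\nu(Z(x)^{i+1}v)\le C''\|Z(x)^iv\|$ locally in $x$.
Therefore $R(x)v=\sum_i(-Z(x))^iv$ converges locally uniformly in each seminorm.
Its sum is continuous in $(x,v)$ and inverts $1+Z(x)$.

The identity $R(y)-R(x)=-R(y)(Z(y)-Z(x))R(x)$ now gives
\[
 d_xR(h)v=-R(x)\,d_xZ(h)\,R(x)v .
\]
So if $(x,v)\mapsto R(x)v$ is of class $C^k$, it is of class $C^{k+1}$. By induction it is smooth.
\end{proof}

Suppose that $L\oplus\triv B\cong\triv G$ over $U$.
The inclusion and projection of the summand $\triv B$ are smooth families
\begin{equation}\label{eq:AS}
 S:B\to G,\qquad A:G\to B,\qquad\text{with } AS=1 \text{ and } L\cong(\triv G,1-SA).
\end{equation}

\begin{lemma}\label{lem:kernel}
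In the situation of \eqref{eq:AS}, suppose that $\Omega:G\to G$ is an invertible family such that the family $\Gamma(x)=A(x)\Omega(x)S(x_0)$ is invertible.
Then $L$ is trivial.
\end{lemma}
\begin{proof}
Replacing $(A,S)$ by $(A\Omega,\Omega^{-1}S)$ conjugates $1-SA$ by $\Omega$, which does not change the splicing up to isomorphism.
Put $A'=A\Omega$, $P'=\Omega^{-1}(1-SA)\Omega$ and $S_0=S(x_0)$.
Let $P_0=1-S_0A(x_0)$, a projection with kernel $S_0B$, and let $F$ be its image. Define smooth families
\[
 j=(1-S_0\Gamma^{-1}A')|_F:F\to G,\qquad r=P_0P':G\to F .
\]
The image of $P'$ is $\ker A'$, and $A'j=0$. So $P'j=j$ and $rj=P_0j=1$.
For $v\in G$, the vector $P'v-jrv$ lies in $\ker A'\cap\ker P_0=\ker A'\cap S_0B$.
This intersection is zero because $\Gamma=A'S_0$ is injective.
Thus $jr=P'$, and $(\triv G,P')\cong\triv F$.
\end{proof}

\subsection{Banach spaces and unstable power series spaces are cancellable}\label{sub:cancellation}

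\begin{proposition}\label{prop:banach}
Every Banach space in a model class $\cC$ is cancellable in $\Man$.
\end{proposition}
\begin{proof}
In \eqref{eq:AS}, the family $A(x)S(x_0)-1$ is regularising and vanishes at $x_0$.
Apply Lemma~\ref{lem:neumann}, and then Lemma~\ref{lem:kernel} with $\Omega=1$.
\end{proof}

Now let $K$ be an unstable power series space with exponents $\alpha_n$, unit vectors $e_n$ and coordinate functionals $e_n^*$.
Then $\sum_ne^{-\alpha_n}<\infty$, and for each $k$ the sequence $k\alpha_n-\alpha_{n+1}$ is bounded above.
For a sequence $H=(H_n)$ of finite-dimensional Euclidean spaces, let $K(H)$ be the Fr\'echet space of sequences $u_n\in H_n$ for which all the norms
\[
 |u|_k=\sum_ne^{k\alpha_n}\|u_n\|,\qquad k=0,1,2,\dots
\]
are finite.

\begin{lemma}\label{lem:offdiag}
A smooth family $Y:K(H)\to K(H)$ whose diagonal blocks $H_n\to H_n$ all vanish is regularising at every point.
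\end{lemma}
\begin{proof}
On a neighbourhood $U_0$ of the given point, $|Y(x)u|_0\le C|u|_c$ for some $c$.
Fix $k$ and a point of $U_0$. Near that point, $|Y(x)u|_{k+1}\le C'|u|_l$ for some $l$.
For $u\in H_n$ write $Y(x)u=y^-+y^+$, where $y^-$ is supported on the indices below $n$ and $y^+$ on those above $n$. Then
\begin{align*}
 |y^-|_k&\le e^{k\alpha_{n-1}}|Y(x)u|_0\le Ce^{k\alpha_{n-1}-\alpha_n}|u|_{c+1},\\
 |y^+|_k&\le e^{-\alpha_{n+1}}|Y(x)u|_{k+1}\le C'e^{l\alpha_n-\alpha_{n+1}}|u|_0 .
\end{align*}
Both exponential factors on the right are bounded in $n$.
Summing over $n$ gives $|Y(x)u|_k\le C''|u|_{c+1}$ for all $u\in K(H)$, and $c$ does not depend on $k$.
\end{proof}

For $B=K$ the choice $\Omega=1$ no longer works, since diagonal entries of $A(x)S(x_0)$ can vanish arbitrarily near $x_0$.
We repair the $n$th entry by subdividing the segment from $x_0$ to $x$, more finely as $n$ grows, and performing one reflection at each step.
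Reflections are orthogonal, so the large number of steps does not destroy the estimates.

\begin{proposition}\label{prop:unstable}
If $\cC$ consists of Fr\'echet spaces, then every unstable power series space $K\in\cC$ is cancellable in $\Man$.
\end{proposition}
\begin{proof}
Take $A$ and $S$ as in \eqref{eq:AS}, with $B=K$ and $x_0=0$.
We construct a family $\Omega$ as in Lemma~\ref{lem:kernel} near $0$.

\emph{Step 1: subdivision.}
Apply Lemma~\ref{lem:lipschitz} to the family $A(y)S(z)$, which equals $1$ when $y=z$.
After shrinking $U$, we obtain an integer $c\ge0$ and a continuous seminorm $|\cdot|$ such that $U$ is convex, $|x|<1$ on $U$, and
\begin{equation}\label{eq:near}
 |A(y)S(z)u-u|_0\le|z-y|\,|u|_c\qquad(y,z\in U).
\end{equation}
Choose even integers $d_n$ with $e^{c\alpha_n}\le d_n\le3e^{c\alpha_n}$.
Let $H_n$ be the Euclidean space with orthonormal basis $\delta_0,\dots,\delta_{d_n}$.
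Define $\tilde A:G\to K(H)$ and $\tilde S:K(H)\to G$ by
\[
 (\tilde A(x)v)_{n,i}=e_n^*A(ix/d_n)v,\qquad
 \tilde S(x)u=\sum_n\sum_{i=0}^{d_n}u_{n,i}\,S(ix/d_n)e_n .
\]
To see that these are smooth families, take smooth curves $x(t)$, $v(t)$ and $u(t)$, with $t$ in a compact interval, and let $\sigma$ range over $[0,1]$.
Each $t$-derivative of $A(\sigma x(t))v(t)$ or of $u(t)$ stays in a compact set, so its $n$th component is $O(e^{-k\alpha_n})$ for every $k$.
Each $t$-derivative of $S(\sigma x(t))$ is equicontinuous, so a given seminorm of its value on $e_n$ is $O(e^{l\alpha_n})$ for some $l$.
As $d_n=O(e^{c\alpha_n})$, the series over $n$ defining $\tilde A(x(t))v(t)$ and $\tilde S(x(t))u(t)$ converge uniformly with all their derivatives.

\emph{Step 2: the diagonal part.}
Consider a sequence of smooth matrix-valued functions $m_n$ on $U$, possibly with a further index $i\le d_n$.
Call it \emph{moderate} if, for each smooth curve $x(t)$, each compact interval and each order of differentiation, that derivative of $m_n(x(t))$ has operator norm $O(e^{l\alpha_n})$ for some $l$, uniformly in $t$ and $i$.
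Moderate sequences are closed under sums, products, transposes and summation over $i$.
By the argument of Step 1, a moderate sequence of operators on the spaces $H_n$ defines a smooth block-diagonal family on $K(H)$. The same holds for scalar sequences and $K$.

The diagonal blocks of $\tilde A\tilde S$ are the matrices
\[
 D_n(x)_{ij}=e_n^*A(ix/d_n)S(jx/d_n)e_n .
\]
They are moderate, by equicontinuity of the derivatives of $A(\sigma x(t))S(\sigma'x(t))$.
Thus $\tilde A\tilde S=D+Y$, where $Y$ is regularising by Lemma~\ref{lem:offdiag}.
Since $A(0)S(0)=1$, we have $Y(0)=0$.
From $AS=1$, \eqref{eq:near} and the choice of $d_n$ we get
\begin{equation}\label{eq:entries}
 (D_n)_{ii}=1,\qquad (D_n)_{i-1,i}\ge 1-|x|\,e^{c\alpha_n}/d_n\ge0 .
\end{equation}

\emph{Step 3: reflections.}
We work in $H_n$ and suppress the index $n$. Put
\[
 \gamma_i=\|D\delta_i\|,\qquad v_i=\frac{D\delta_i}{\gamma_i},\qquad
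 b_i=\frac{\delta_{i-1}}{\gamma_{i-1}}+\frac{\delta_i}{\gamma_i},\qquad w_i=Db_i=v_{i-1}+v_i .
\]
By \eqref{eq:entries}, $\gamma_i\ge1$, and the coordinate of $w_i$ along $\delta_{i-1}$ is at least $1/\gamma_{i-1}$.
So $\|w_i\|^{-1}\le\gamma_{i-1}$.
The chain rule now shows that $\gamma_i^{\pm1}$, $b_i$, $w_i$ and $\|w_i\|^{-2}$ are moderate. Hence so are the reflections
\[
 \rho_i=1-2\|w_i\|^{-2}w_iw_i^{\top}\qquad(1\le i\le d).
\]
The products $\rho_i\cdots\rho_1$ are moderate too.
Indeed, a derivative of order $j$ of such a product is a sum of at most $d^j$ terms.
In each term at most $j$ factors are differentiated, and the remaining factors have norm one.

Let $R=\rho_d\cdots\rho_1$. Both $R$ and $R^{-1}=R^\top$ are moderate.
The $v_i$ are unit vectors, so $\rho_iv_{i-1}=-v_i$. As $d$ is even, $Rv_0=v_d$.
Moreover $R-1=\sum_i(\rho_i-1)\rho_{i-1}\cdots\rho_1$, so
\[
 R=1+D\kappa,\qquad\text{where }\ \kappa=-2\sum_{i=1}^d\|w_i\|^{-2}\,b_iw_i^\top\rho_{i-1}\cdots\rho_1
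\]
is moderate.
From now on $R$ and $\kappa$ denote the corresponding block-diagonal families on $K(H)$.

\emph{Step 4: the family $\Omega$.}
Put $\Omega=1+\tilde S\kappa\tilde A$. The family
\[
 1+\tilde A\tilde S\kappa=R+Y\kappa=R(1+R^{-1}Y\kappa)
\]
is invertible near $0$ by Lemma~\ref{lem:neumann}.
Hence $\Omega$ is invertible there, with inverse $1-\tilde S\kappa(1+\tilde A\tilde S\kappa)^{-1}\tilde A$.

Define $\eta:K\to K(H)$ and $\varepsilon:K(H)\to K$ by $(\eta u)_n=u_n\delta_0$ and $(\varepsilon u)_n=u_{n,d_n}$.
Then $\tilde S(x)\eta=S(0)$ and $\varepsilon\tilde A(x)=A(x)$. Therefore
\[
 A\,\Omega\,S(0)=\varepsilon(1+\tilde A\tilde S\kappa)\tilde A\tilde S\eta
 =\varepsilon(R+Y\kappa)(D+Y)\eta=\varepsilon RD\eta+Z,
\]
where $Z$ is regularising at $0$ and $Z(0)=0$.
The family $\varepsilon RD\eta$ is diagonal, and its $n$th entry is
\[
 \delta_d^\top RD\delta_0=\gamma_0\,\delta_d^\top v_d=\gamma_0/\gamma_d .
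\]
These entries and their reciprocals are moderate, so $\varepsilon RD\eta$ is invertible.
By Lemma~\ref{lem:neumann}, $A\,\Omega\,S(0)$ is invertible near $0$. Lemma~\ref{lem:kernel} completes the proof.
\end{proof}

We can now prove the first theorem of the introduction.

\equivalenceTheorem
\begin{proof}
The model spaces of $M$ are cancellable, by Propositions~\ref{prop:banach} and~\ref{prop:unstable} and the closure of cancellable spaces under finite products and complemented subspaces.
So the first assertion follows from Theorem~\ref{thm:criterion}(a).
Together with Lemma~\ref{lem:linear}, it shows that sending a vector bundle to its differential bundle is a bijection on objects.
The bundle morphisms on the two sides are the same by definition, and the linear morphisms are the same by Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Differential bundles with Banach fibres}\label{sub:fibres}

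Here we allow any base and restrict the fibres.
Local triviality then has a categorical description.

\begin{theorem}\label{thm:curves}
A differential bundle $q:E\to M$ whose fibres are Banach spaces is a vector bundle if and only if the pullback of $q$ along every smooth curve $c:\R\to M$ exists.
\end{theorem}
\begin{proof}
Vector bundles have all pullbacks.
For the converse, let $L=(W,P)$ be the splicing of Proposition~\ref{prop:complement}.
If $c^*E$ exists, then the maps induced by $j$ and $r$ make it a realisation of $c^*L$.
By Proposition~\ref{prop:realisation} and Theorem~\ref{thm:equivalence}(i), applied over $\R$, the splicing $c^*L$ is locally trivial.

Fix $x_0\in M$, work in a chart over which $W$ is trivial, and let $F=L_{x_0}$.
By Lemma~\ref{lem:neumann}, the family $\Gamma(x)=P(x_0)P(x)|_F$ on the Banach space $F$ is invertible over a convex open neighbourhood $U$ of $x_0$.
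The morphisms
\[
 j'=P|_F:\triv F\to L|_U,\qquad r'=\Gamma^{-1}P(x_0)P:L|_U\to\triv F
\]
satisfy $r'j'=1$.
So $Q=P-j'r'$ is an idempotent endomorphism of $L|_U$, and $Q(x_0)=0$.

Given $x\in U$, choose a smooth curve $c:\R\to U$ through $x_0$ and $x$.
In the local trivialisations of $c^*L$, the idempotents $Q(c(t))$ act on a Banach space, and they are norm continuous in $t$ by Lemma~\ref{lem:lipschitz}.
A nonzero idempotent has norm at least one, so $\{t:Q(c(t))=0\}$ is open and closed.
Hence $Q(x)=0$.
Thus $L|_U\cong\triv F$, and Proposition~\ref{prop:realisation}(c) applies.
\end{proof}

\section{Differential bundles that are not vector bundles}

In this section we show that cancellation, and with it local triviality, can fail.
Section~\ref{sub:jump} constructs bundles of jumping rank from a class of sequence spaces.
Section~\ref{sub:normability} finds one of these spaces inside every non-normable Fr\'echet space.

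\subsection{Differential bundles of jumping rank}\label{sub:jump}

Let $0\le a_0(n)\le a_1(n)\le\cdots$, with $\sup_ka_k(n)>0$ for each $n\in\N$.
The \emph{K\"othe space} $\Lambda(a)$ is the Fr\'echet space of real sequences $x$ for which all the seminorms $|x|_k=\sum_na_k(n)|x_n|$ are finite.

\begin{definition}\label{def:shift}
The space $\Lambda(a)$ is a \emph{shift space} if for every $k$ there are $l$ and $C$ such that
\[
 n\,a_k(m)\le C\,a_l(n)\qquad\text{whenever } |m-n|\le1 .
\]
\end{definition}

On a shift space, the left and right shifts and the multiplication $(x_n)\mapsto(nx_n)$ are continuous.
Examples are $s$, where $a_k(n)=n^k$, and $\R^\N$, where $a_k$ is the indicator function of $\{1,\dots,k\}$.

The next lemma uses the familiar homotopy from the shift to the identity by successive plane rotations.
On a shift space this homotopy is smooth at its endpoint.

\begin{lemma}\label{lem:jump}
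For every shift space $\Lambda$ there is a splicing $J$ over $\R$ with $J\oplus\triv\Lambda\cong\triv\Lambda$, such that $\dim J_t=1$ for $t>0$ and $J_t=0$ for $t\le0$.
\end{lemma}
\begin{proof}
Choose a smooth function $\beta:\R\to[0,\pi/2]$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$.
Put $\theta_n(t)=\beta(1/t-n)$ for $t>0$, and $\theta_n(t)=\pi/2$ for $t\le0$.
Each $\theta_n$ is smooth, and its derivative is supported in $[\frac1{n+1},\frac1n]$.
The $j$th derivatives of $\sin\theta_n$ and $\cos\theta_n$ are therefore $O(n^{2j})$, uniformly in $t$.
Multiplication by any power of $n$ is continuous on $\Lambda$.
So we may differentiate termwise along smooth curves, and the diagonal operators with entries $\sin\theta_n(t)$ and $\cos\theta_n(t)$ are smooth families.
Composing with the shifts, we obtain smooth families $S,A:\Lambda\to\Lambda$ given by
\[
 S(t)e_n=\sin\theta_n(t)\,e_n+\cos\theta_n(t)\,e_{n+1},\qquad
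 (A(t)y)_n=\sin\theta_n(t)\,y_n+\cos\theta_n(t)\,y_{n+1}.
\]

For $t\le0$ both are the identity, and for $t>1$ the operator $S(t)$ is the right shift.
For $0<t\le1$ put $m=\lfloor1/t\rfloor$.
Then $S(t)$ fixes $e_n$ for $n<m$, sends $e_n$ to $e_{n+1}$ for $n>m$, and sends $e_m$ to a unit vector in the plane of $e_m$ and $e_{m+1}$.
In all cases $S(t)$ has orthonormal columns and $A(t)$ is its transpose, so $AS=1$.
The idempotent $Q(t)=1-S(t)A(t)$ is zero for $t\le0$ and has rank one for $t>0$.
Take $J=(\triv\Lambda,Q)$. Then $(Q,A):\triv\Lambda\to J\oplus\triv\Lambda$ is an isomorphism.
\end{proof}

This gives the second theorem of the introduction.

\jumpTheorem
\begin{proof}
Write $B\cong\Lambda\times B'$ with $\Lambda$ a shift space, and take $J$ from Lemma~\ref{lem:jump}.
Then $J\oplus\triv B\cong\triv B$.
By Proposition~\ref{prop:pullback}, $f^*J$ is realised by a differential bundle, and its fibre over $x$ is $J_{f(x)}$.
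\end{proof}

\begin{example}
Let $E=M=\R\times s$.
With $A$, $S$ and $Q$ as in Lemma~\ref{lem:jump}, the bundle obtained from $f(t,x)=t$ is
\[
 q(t,y)=(t,A(t)y),\qquad \xi(t,x)=(t,S(t)x),\qquad \lambda(t,y)=\big(t,\,S(t)A(t)y,\,0,\,Q(t)y\big).
\]
The realisation is given by $j(t,y)=(t,A(t)y,Q(t)y)$ and $r(t,x,v)=(t,S(t)x+Q(t)v)$.
By \eqref{eq:powers}, every pullback power of $q$ is again diffeomorphic to $\R\times s$.
All these maps are smooth in the convenient sense of \cite{KM}, and the proofs of Proposition~\ref{prop:realisation}(a) and (b) use only retractions.
So this is also a differential bundle, and not a vector bundle, in the tangent category of convenient manifolds.
\end{example}

\begin{example}
Let $\Sigma$ be a closed manifold and $N$ a finite-dimensional manifold, both of positive dimension.
The manifolds $C^\infty(\Sigma,N)$ and $\mathrm{Diff}(\Sigma)$ are modelled on spaces of smooth sections of vector bundles over $\Sigma$ \cite{KM}.
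Expansion in the eigensections of a Laplacian identifies each of these spaces with $s$.
Take $f(g)=h(g(z))$, where $z\in\Sigma$ and $h$ is a smooth function on the target.
For any given component we can choose $h$ so that $f$ changes sign on it.
Thus every component of these manifolds carries a differential bundle that is not a vector bundle.
\end{example}

\subsection{Differential bundles detect normability}\label{sub:normability}

We use two classical theorems about a non-normable Fr\'echet space $V$.
\begin{itemize}
\item (Eidelheit \cite{Eid}; see also \cite[Section 26]{MV}.) The space $V$ has a quotient isomorphic to $\R^\N$.
\item (Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR}.) The space $V$ has a closed subspace isomorphic either to $\R^\N$ or to an infinite-dimensional nuclear K\"othe space with a continuous norm.
\end{itemize}
A nuclear K\"othe space need not be a shift space, as the unstable power series spaces show.
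We therefore pass to a further subspace spanned by blocks, a standard method for such spaces \cite{Dub}.

\begin{lemma}\label{lem:subspace}
Every non-normable Fr\'echet space has a closed subspace isomorphic to a shift space.
\end{lemma}
\begin{proof}
Since $\R^\N$ is a shift space, it suffices to treat a nuclear K\"othe space $\Lambda(b)$ with a continuous norm.
By the Grothendieck--Pietsch criterion \cite[Section 28]{MV}, we may pass to a subsequence of the seminorms so that all $b_k(j)$ are positive and $\sum_jb_{k-1}(j)/b_k(j)<\infty$ for each $k\ge1$.
In particular $b_k(j)/b_{k-1}(j)\to\infty$ as $j\to\infty$.

Partition $\N$ into infinite sets $I_{n,i}$, indexed by $1\le i\le n$.
Set $z_{n,i}=0$ for $i>n$.
By recursion on $i$, choose for every $n\ge i$ a multiple $z_{n,i}$ of a unit vector $e_j$, with $j\in I_{n,i}$, such that
\[
 |z_{n,i}|_{i-1}=2^{-i},\qquad
 |z_{n,i}|_i\ge n\max_{|m-n|\le1}\Big(1+\sum_{h<i}|z_{m,h}|_{i-1}\Big).
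\]
This is possible because the right-hand side involves only earlier choices and $b_i/b_{i-1}$ is unbounded on $I_{n,i}$.

Put $y_n=\sum_iz_{n,i}$ and $a_k(n)=|y_n|_k>0$.
The vectors $y_n$ have disjoint supports, so $x\mapsto\sum_nx_ny_n$ preserves every norm.
It therefore embeds $\Lambda(a)$ as a closed subspace of $\Lambda(b)$.
For $h>k$ we have $|z_{m,h}|_k\le2^{-h}$. Hence, if $n>k$ and $|m-n|\le1$,
\[
 n\,a_k(m)\le n\Big(1+\sum_{h\le k}|z_{m,h}|_k\Big)\le|z_{n,k+1}|_{k+1}\le a_{k+1}(n).
\]
The finitely many $n\le k$ are absorbed into the constant, so $\Lambda(a)$ is a shift space.
\end{proof}

We now prove the last theorem of the introduction.

\sharpTheorem
\begin{proof}
The implication (d)$\Rightarrow$(a) is Theorem~\ref{thm:equivalence}(i), and (a)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(d).
Suppose that $\cC$ has a non-normable member.
Then it contains a shift space $\Lambda$, by Lemma~\ref{lem:subspace} or by Eidelheit's theorem.
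Apply Theorem~\ref{thm:jump} with $M=\Lambda$ and $f$ the first coordinate.
The resulting differential bundle has fibres of dimensions zero and one over a connected base, contrary to (b).

(d)$\Rightarrow$(c).
Consider the maps whose derivative at every point has a continuous linear right inverse.
By the inverse function theorem for Banach spaces, these are the maps that are locally product projections.
So they have $T$-pullbacks in $\Man$, they are closed under pullback and under $T$, and they include every $p_M$.
They are closed under retracts because a retract of a split surjection is a split surjection.

(c)$\Rightarrow$(b).
By Proposition~\ref{prop:complement}, the projection of a differential bundle is a retract of a pullback of $p_E$.
It therefore belongs to the display system, as in \cite[Section 3.3]{Mac}, and has pullbacks along all maps.
Now apply Theorem~\ref{thm:curves}.
\end{proof}

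The bundles of Theorem~\ref{thm:jump} have locally constant rank on a dense open set.
We end with a differential bundle that is not locally trivial anywhere.

\begin{example}
Let $(t_n)$ enumerate the rationals, and let $G=\prod_n(\ell^{n+1})^\N$, where $\ell^{n+1}$ is the usual Banach sequence space.
The matrix $Q(t)$ of Lemma~\ref{lem:jump} is tridiagonal with smooth entries.
Letting $Q(t-t_n)$ act on the $n$th factor of $G$ therefore gives a splicing $L=(\triv G,P)$ over $\R$, with
\[
 L_t\cong\prod_{t_n<t}\ell^{n+1}.
\]
The Eilenberg swindle gives an isomorphism $L\oplus\triv{G^\N}\to\triv{G^\N}$, namely
\[
 (v,x_1,x_2,\dots)\mapsto\big(Pv+(1-P)x_1,\ Px_1+(1-P)x_2,\ \dots\big).
\]
Its inverse is given by $v=Py_1$ and $x_i=(1-P)y_i+Py_{i+1}$.
So Proposition~\ref{prop:pullback} yields a differential bundle over the Fr\'echet space $\R\times G^\N$ whose fibre at $(t,x)$ is $L_t$.

If $t<t'$, then $L_t$ and $L_{t'}$ are not isomorphic.
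Indeed, choose $n$ with $t<t_n<t'$, so that $\ell^{n+1}$ is a retract of $L_{t'}$.
Suppose that it is also a retract of $L_t$.
A continuous linear map from a product to a Banach space depends on finitely many factors.
Hence the identity of $\ell^{n+1}$ is a finite sum of operators, each factoring through some $\ell^{m+1}$ with $m\ne n$.
By Pitt's theorem \cite[Proposition 2.c.3]{LT}, every operator $\ell^a\to\ell^b$ with $1\le b<a<\infty$ is compact.
So the identity of $\ell^{n+1}$ is compact, which is impossible.
Thus this differential bundle is not a vector bundle over any non-empty open set.
\end{example}

\end{document}
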